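\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tl}{\mathrm{Tail}}
\newcommand{\data}{\textup{\textbf{data}}}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator*{\eosc}{ess\,osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Nonlocal filtration equations with arbitrary nonlinearity]{Local regularity for nonlocal filtration equations with general kernel and arbitrary nonlinearity}
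\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ be a locally bounded, local weak solution of
\[
\de_t u-L\phi(u)=f,
\]
where $L$ has a measurable kernel comparable to that of $(-\Delta)^s$, $0<s<1$. We prove that $\phi(u)$ is continuous for every continuous nondecreasing $\phi$, provided that the tail is integrable in time. If the tail is slightly more integrable, then $\phi(u)$ has modulus of continuity $\sigma(1/|\log r|)$, where $\sigma$ is the modulus of $\phi$, and this rate cannot be improved in general. The intrinsic H\"older estimate, known for porous media and fast diffusion, holds if and only if the measure $d\phi$ is doubling. For $\phi(u)=|u|^{m-1}u$ with $m\ge1$, our H\"older exponent has the optimal order $1/m$. The continuity theorem is false for the Laplacian in dimension $n\ge3$.
\end{abstract}
\maketitle

\noindent\textbf{2020 Mathematics Subject Classification.} Primary: 35R09, 35B65; Secondary: 35K65, 35K67, 80A22.

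\tableofcontents

\section{Introduction}

\subsection{The Problem}
This paper concerns the interior regularity of solutions to
\begin{equation}\label{eq:main}
\de_t u-L\phi(u)=f\quad\text{in }\Omega_T=\Omega\times(0,T],
\end{equation}
where $\Omega\subset\R^n$ is open and $n\ge1$. Our only standing assumption on the nonlinearity is that
\begin{equation}\label{eq:phi}
\phi:\R\to\R\quad\text{is continuous and nondecreasing.}
\end{equation}
The operator is formally
\[
Lv(x,t)=\text{p.v.}\int_{\R^n}(v(y,t)-v(x,t))K(x,y;t)\,dy,
\]
where $K$ is measurable and, for some $s\in(0,1)$ and $0<\lambda\le\Lambda$,
\begin{equation}\label{eq:kernel}
\lambda|x-y|^{-n-2s}\le K(x,y;t)=K(y,x;t)\le\Lambda|x-y|^{-n-2s}.
\end{equation}
The choice $\phi(u)=|u|^{m-1}u$ gives the nonlocal porous media and fast diffusion equations. Each interval on which $\phi$ is constant describes a phase transition of Stefan type. Under \eqref{eq:phi}, the equation may be degenerate on one dense set of levels and singular on another.

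\subsection{The Context}
Our starting point is the theorem of Kim, Lee and Prasad \cite{KLP1}. For $\phi(u)=|u|^{m-1}u$, $m>0$, they show that locally bounded local weak solutions are locally H\"older continuous when the tail is bounded in time. Later work has weakened the assumption on the tail. Q.~Li \cite{QLi}, who studies doubly degenerate equations, allows tails in $L^q$ in time with $q>1$. Z.~Li \cite{ZLi} proves, for every power $m>0$, continuity for $q=1$ and H\"older continuity for $q>1$. Local boundedness is a separate question; see \cite{DF}.

Other nonlinearities have been treated when the equation fails to be uniformly parabolic at a single level of $\phi(u)$. Athanasopoulos and Caffarelli \cite{AC} did this for the fractional Laplacian. For rough kernels, de Pablo, Quir\'os and Rodr\'iguez \cite{PQR1,PQR2} proved continuity of bounded solutions in the whole space. They assume that $\phi$ or $\phi^{-1}$ is $C^1$ with positive derivative away from the origin, with a power lower bound in the second case. They obtain H\"older continuity under further conditions of power type. The nonlocal two-phase Stefan problem is treated in \cite{ACM}, and a logarithmic modulus of continuity for it is obtained in \cite{KLP2}.

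For second order equations, several singular levels are known to be harder than one. Continuity is proved in \cite{DV} for the Laplacian with Lipschitz $\phi$, and in \cite{GV} for measurable coefficients with finitely many phase transitions. Bounded discontinuous solutions of some doubly nonlinear equations involving the $p$-Laplacian are constructed in \cite{CHSL}.

\subsection{Main Ideas}
The known nonlocal arguments use the structure of $\phi$ in two ways.
\begin{itemize}
\item[1.] The energy estimate controls truncations of $u$ in time and truncations of $\phi(u)$ in space. To iterate it, one has to compare the two.
\item[2.] The solution is studied separately near the singular level and away from it, where the equation is essentially linear.
\end{itemize}
Neither step is available under \eqref{eq:phi}. We replace both by a De Giorgi lemma whose constants do not depend on $\phi$ (Lemma~\ref{lem:DG}). It compares $u$ with the solution $\ell(t)$ of an ordinary differential equation. The level $\ell$ is pushed down by the values of $\phi(u)$ in a distant annulus and pushed up by the tail.

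In the proof of this lemma, the measure of a level set is controlled by an $L^1$ inequality of Kato type. The energy estimate serves only to bound the flux through a cutoff function. Because $s<1$, that flux gains the power $s(1-s)/n$ of the measure of the level set, and this closes the iteration. Each application of the lemma removes a piece from one end of the range of $u$. The positive results follow by counting the pieces.

Several ingredients come from earlier work. Far-off values enter with a good sign in \cite{CCV}. A barrier driven by an ordinary differential equation was used by Silvestre \cite{Sil} for equations in nondivergence form. Time-dependent levels are used to absorb integrable tails in \cite{KW,Liao,ZLi}. Lemma~\ref{lem:chain} is the convexity argument of \cite{AL}, and Lemma~\ref{lem:kato} is a nonlocal version of the entropy inequalities in \cite{Car}.

\subsection{Main Results}
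We write $\data=\{n,s,\lambda,\Lambda\}$; note that $\phi$ is not included. Assumptions \eqref{eq:phi} and \eqref{eq:kernel} are always in force. Solutions are understood as in Definition~\ref{def:weak}, which asks only that the tail and the source be integrable in time.

\begin{thm}\label{thm:cont}
Let $u$ be a locally bounded, local weak solution of \eqref{eq:main}. Then $\phi(u)$ has a continuous representative in $\Omega_T$. If $\phi$ is strictly increasing, then so does $u$.
\end{thm}

We say that $\phi$ is \emph{doubling} on an interval $J$, with constant $D$, if
\begin{equation}\label{eq:doubling}
|\phi(I')|\le D\,|\phi(I)|\quad\text{for all adjacent intervals }I,I'\subset J\text{ of equal length.}
\end{equation}
Here $|\phi(I)|$ is the length of the image of $I$. This is the quasisymmetry condition of \cite{BA}. Below, moduli of continuity refer to the distance $|x-x'|+|t-t'|^{1/(2s)}$.

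\begin{thm}\label{thm:hol}
Let $u$ be as in Theorem~\ref{thm:cont}. Suppose that, for some $q\in(1,\infty)$,
\[
\phi(u)\in L^q_{\rm loc}((0,T];L^1_{2s}(\R^n))\quad\text{and}\quad f\in L^q_{\rm loc}((0,T];L^\infty_{\rm loc}(\Omega)).
\]
\begin{itemize}
\item[(a)] Locally, $\phi(u)$ has a constant multiple of $\sigma(1/|\log r|)$ as a modulus of continuity, where $\sigma$ is the modulus of continuity of $\phi$ on an interval containing the local range of $u$.
\item[(b)] If $\phi$ is strictly increasing and doubling with constant $D$ on such an interval, then $u$ is locally H\"older continuous with an exponent $\alpha=\alpha(\data,q,D)>0$.
\item[(c)] If $\phi(u)=|u|^{m-1}u$ with $m\ge1$, one can take $\alpha=c/m$ with $c=c(\data,q)>0$.
\end{itemize}
\end{thm}

\begin{rem}
The scale invariant estimates behind this theorem are in Theorem~\ref{thm:est}. Every power $m>0$ is doubling, because $|\phi(I)|$ is then comparable to $|I|(\max_I|z|)^{m-1}$. So (b) contains the main theorem of \cite{KLP1}. It also applies when $\phi'$ is comparable to a finite product $\prod_i|z-e_i|^{m_i-1}$ with distinct $e_i$ and $m_i>0$, and to the quasisymmetric functions of \cite{BA} with $\phi'=0$ almost everywhere. Part (a) gives the modulus $1/|\log r|$ for every Lipschitz $\phi$, and so for Stefan problems with any number of phases.
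\end{rem}

\begin{cor}[Liouville]\label{cor:Lio}
If $u$ is a bounded solution of \eqref{eq:main} in $\R^n\times(-\infty,T)$ with $f=0$, then $\phi(u)$ is constant.
\end{cor}

These results are sharp in the following sense.

\begin{thm}\label{thm:sharp}
In {\rm(a)--(c)}, let $L=-(-\Delta)^s$ and $f=0$.
\begin{itemize}
\item[(a)] Let $n>2s$ and $0<\gamma<1-2s/n$. There are $c,C>0$ such that, for every small $r>0$, there exist a nondecreasing $\phi$ with $[\phi]_{C^{0,\gamma}(\R)}\le C$ and a solution $0\le u\le1$ in $\R^n\times(-1,0]$ with
\[
\eosc_{B_r}\phi(u(\cdot,0))\ge c\,|\log r|^{-\gamma}.
\]
\item[(b)] If the intrinsic H\"older estimate \eqref{eq:est-hol} holds with the same $C$ and $\alpha>0$ for all solutions and all subintervals $J$ of an interval $J_0$, then $\phi$ is doubling on $J_0$.
\item[(c)] For $\phi(u)=|u|^{m-1}u$, $m>1$, there is a bounded solution which is not locally H\"older continuous with any exponent greater than $1/m$.
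\item[(d)] For $n\ge3$ there are an increasing homeomorphism $\phi$ of $\R$ and a bounded weak solution of $\de_tu=\Delta\phi(u)$ in $\R^{n+1}$ such that neither $u$ nor $\phi(u)$ has a continuous representative.
\end{itemize}
\end{thm}

\begin{rem}
The hypotheses on $\phi$ in Theorem~\ref{thm:cont} are necessary. The solution $u=t$, $f=1$ shows that $\phi$ must be continuous. If $\phi$ is constant on an interval, then every measurable $u(x)$ with values in that interval is a solution with $f=0$. Solutions depending only on $t$ show that no rate holds for $q=1$. Local boundedness cannot be weakened to local $L^p$ integrability; see Remark~\ref{rem:unbdd}.

We leave two questions open. We do not determine the best rate within the classes $C^{0,\gamma}$ with $\gamma\ge1-2s/n$. Also, Theorem~\ref{thm:sharp}(b) characterizes the H\"older \emph{estimate}; it does not decide for which $\phi$ all solutions are H\"older continuous without a scale invariant bound.
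\end{rem}

Section~\ref{sec:prel} contains the definitions and the flux estimate. The Caccioppoli and Kato estimates are derived in Section~\ref{sec:cacc}, and the De Giorgi lemma in Section~\ref{sec:DG}. In Section~\ref{sec:ends} we use it to shorten the range of $u$. Theorems~\ref{thm:cont} and~\ref{thm:hol} and Corollary~\ref{cor:Lio} are proved in Section~\ref{sec:hol}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prel}

Constants $c,C$ depend only on the \data{} unless we say otherwise. We write $B_r(x_0)$ for the open ball and omit the centre when it is clear. The space $L^1_{2s}(\R^n)$ consists of the functions $v$ with $\int|v(y)|(1+|y|)^{-n-2s}dy<\infty$. We set
\[
[z]^2=\iint_{\R^{2n}}\frac{|z(x)-z(y)|^2}{|x-y|^{n+2s}}\,dx\,dy,\qquad
\E_t(v,\zeta)=\frac12\iint_{\R^{2n}}(v(x)-v(y))(\zeta(x)-\zeta(y))K(x,y;t)\,dx\,dy,
\]
and denote by $Lv$ the distribution $\zeta\mapsto-\int\E_t(v,\zeta)\,dt$.

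\begin{defn}\label{def:weak}
Let $f\in L^1_{\rm loc}((0,T];L^\infty_{\rm loc}(\Omega))$. A measurable $u:\R^n\times(0,T]\to\R$ is a \emph{locally bounded, local weak solution} of \eqref{eq:main} if $u\in L^\infty_{\rm loc}(\Omega_T)$,
\[
v:=\phi(u)\in L^2_{\rm loc}((0,T);W^{s,2}_{\rm loc}(\Omega))\cap L^1_{\rm loc}((0,T];L^1_{2s}(\R^n)),
\]
and for all $\zeta\in C_c^\infty(\Omega\times(0,T))$,
\begin{equation}\label{eq:weak}
-\iint u\,\de_t\zeta\,dx\,dt+\int\E_t(v,\zeta)\,dt=\iint f\zeta\,dx\,dt.
\end{equation}
\end{defn}

No continuity in time is assumed. Since we will alter $v$ far away, we also need a local notion. Let $B$ be a ball and $I$ a bounded open interval. We call $(u,v)$ a \emph{solution in $B\times I$ with source $f$} if
\[
u\in L^\infty(B\times I),\qquad v\in L^2_{\rm loc}(I;W^{s,2}(B))\cap L^1(I;L^1_{2s}(\R^n)),\qquad \int_I\|f(\cdot,t)\|_{L^\infty(B)}\,dt<\infty,
\]
if $v=\phi(u)$ in $B\times I$, and if \eqref{eq:weak} holds for all $\zeta\in C_c^\infty(B\times I)$.

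Suppose that $B'\subset B$ is a ball and that $\tilde v\in L^1(I;L^1_{2s}(\R^n))$ equals $v$ on a fixed neighbourhood of $\overline{B'}$. By the symmetry of $K$, the pair $(u,\tilde v)$ is then a solution in $B'\times I$ with source
\begin{equation}\label{eq:change}
\tilde f(x,t)=f(x,t)+\int_{\R^n}(v-\tilde v)(y,t)K(x,y;t)\,dy.
\end{equation}

For a compact interval $J$ we measure the source and the far-off values together by
\begin{equation}\label{eq:tail}
\tl(t;r,J)=\|f(\cdot,t)\|_{L^\infty(B_r(x_0))}+\int_{\R^n\setminus B_r(x_0)}\frac{\dist(v(y,t),\phi(J))}{|y-x_0|^{n+2s}}\,dy.
\end{equation}

\begin{rem}[Scaling]\label{rem:scale}
Let $\rho,\tau,\delta>0$. In the variables $((x-x_0)/\rho,(t-t_0)/\tau)$, the pair $(u/\delta,\ \tau v/(\delta\rho^{2s}))$ is a solution with source $\tau f/\delta$ and nonlinearity $z\mapsto\tau\phi(\delta z)/(\delta\rho^{2s})$. The new kernel satisfies \eqref{eq:kernel} with the same constants, and $\int\tl\,dt$ is divided by $\delta$. We may also add a constant to $u$, or pass to $(-u,-v,-f)$, if we change $\phi$ accordingly.
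\end{rem}

The next lemma is the source of the gain in our iteration. We fix
\[
\beta=\frac{s(1-s)}{n}.
\]

\begin{lem}\label{lem:flux}
Let $z\in W^{s,2}(\R^n)$ vanish outside a set of measure at most $Y$. Let $0\le\xi\le1$ and $|\nabla\xi|\le N$, where $N\ge1$. Then
\[
|\E_t(z,\xi)|\le CN\,Y^{\frac12+\beta}\,[z].
\]
\end{lem}

\begin{proof}
We may assume $Y>0$. Let $E=\{z\neq0\}$. The complement of $E$ fills at least half of any ball of volume $2Y$. Hence
\[
[z]^2\ge\int_Ez(x)^2\int_{\R^n\setminus E}\frac{dy}{|x-y|^{n+2s}}\,dx\ge cY^{-2s/n}\|z\|_{L^2}^2,
\]
and so $\|z\|_{L^1}\le CY^{1/2+s/n}[z]$. We split $\E_t(z,\xi)$ at $|x-y|=\varrho$. Only pairs with $x\in E$ or $y\in E$ contribute, so by the Cauchy--Schwarz inequality the part $|x-y|<\varrho$ is at most $CNY^{1/2}\varrho^{1-s}[z]$. Since $|\xi(x)-\xi(y)|\le N^s|x-y|^s$, the remaining part is at most $CN\varrho^{-s}\|z\|_{L^1}$. Now take $\varrho=Y^{s/n}$.
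\end{proof}

\section{Caccioppoli and Kato Estimates}\label{sec:cacc}

Throughout this section $(u,v)$ is a solution in $B\times I$ with source $f$. For $k\in\R$ we write
\[
w_k=(v-\phi(k))_+.
\]
In $B\times I$ we have $\{w_k>0\}\subset\{u>k\}$.

\begin{lem}\label{lem:chain}
Let $H:\R\to\R$ be Lipschitz and nondecreasing, and let $G'=H\circ\phi$. Then for $0\le\zeta\in C_c^\infty(B\times I)$,
\[
-\iint G(u)\de_t\zeta\,dx\,dt+\int\E_t(v,H(v)\zeta)\,dt\le\iint fH(v)\zeta\,dx\,dt.
\]
\end{lem}

\begin{proof}
The function $\varphi=H(v)\zeta$ is bounded, has compact support in $B\times I$, and belongs to $L^2(I;W^{s,2}(\R^n))$. For small $h>0$ the same is true of $\varphi_h(t)=\frac1h\int_t^{t+h}\varphi$, and $\de_t\varphi_h$ is bounded. By mollification, $\varphi_h$ is admissible in \eqref{eq:weak}. Since $G$ is convex and $\varphi=G'(u)\zeta$,
\[
-\iint u\,\de_t\varphi_h=\iint\frac{u(t)-u(t-h)}h\,\varphi(t)\ge\iint\frac{G(u(t))-G(u(t-h))}h\,\zeta(t)=-\iint G(u)\frac{\zeta(t+h)-\zeta(t)}h.
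\]
As $h\to0$, we have $\varphi_h\to\varphi$ in $L^2(I;W^{s,2}(\R^n))$ and boundedly almost everywhere. The first convergence handles the part of $\E_t$ over $B\times B$. The second handles the rest of $\E_t$ and the source.
\end{proof}

\begin{lem}\label{lem:cacc}
Let $k\in\R$, $\eps\in(0,1]$ and $N\ge1$. Let $\chi\in C_c^\infty(B)$ satisfy $0\le\chi\le1$ and $|\nabla\chi|\le N$. Suppose that, for almost every $t$ in an interval $I'\subset I$,
\[
w_k\le\eps\ \text{ in }\R^n,\qquad u\le k+1\ \text{ in }B,\qquad|\{u(\cdot,t)>k\}\cap\supp\chi|\le Y.
\]
Then
\[
\int_{I'}[\chi w_k]^2\,dt\le C\eps Y\Big(1+N^2|I'|+\int_{I'}\|f_+\|_{L^\infty(B)}\,dt\Big).
\]
\end{lem}

\begin{proof}
Write $w=w_k$. We use Lemma~\ref{lem:chain} with $H(z)=(z-\phi(k))_+$ and $G(k)=0$. Then $0\le G(u)\le w\,(u-k)_+$, so that $0\le\int G(u)\chi^2dx\le\eps Y$ on $I'$. The nonnegative functions $(\phi(k)-v)_+$ and $w\chi^2$ have product zero, and therefore
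\[
\E_t(v,w\chi^2)\ge\E_t(w,w\chi^2)=\E_t(\chi w,\chi w)-\frac12\iint w(x)w(y)(\chi(x)-\chi(y))^2K\,dx\,dy.
\]
In the last integral $x$ or $y$ lies in $\supp\chi$, so the integral is at most $C\eps^2N^2Y$. Thus, in the sense of distributions on the interior of $I'$,
\[
\frac d{dt}\int G(u)\chi^2\,dx+\frac\lambda2[\chi w]^2\le C\eps^2N^2Y+\eps Y\|f_+\|_{L^\infty(B)}.
\]
Integrating in time gives the claim.
\end{proof}

The following inequality holds at every level, including levels inside a flat part of $\phi$.

\begin{lem}\label{lem:kato}
For every $k\in\R$, in the sense of distributions in $B\times I$,
\[
\de_t(u-k)_+-Lw_k\le f\,\one_{\{u>k\}}.
\]
\end{lem}

\begin{proof}
Changing $\phi$ outside a compact interval that contains $k$ and the values of $u$, we may assume that $\phi$ is onto. Let $b=\phi(k)$ and $\phi^{-1}(b)=[a_1,a_2]$.

Take $H(z)=\min\{(z-b)_+/h,1\}$ with $h>0$, and let $P'=H$, $P(b)=0$. By convexity of $P$, for $\zeta\ge0$,
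\[
(v(x)-v(y))\big(H(v(x))\zeta(x)-H(v(y))\zeta(y)\big)\ge\big(P(v(x))-P(v(y))\big)(\zeta(x)-\zeta(y)).
\]
Hence $\E_t(v,H(v)\zeta)\ge\E_t(P(v),\zeta)$. We insert this in Lemma~\ref{lem:chain}, with $G(a_2)=0$, and let $h\to0$. Then $G(u)\to(u-a_2)_+$, $H(v)\to\one_{\{u>a_2\}}$ and $P(v)\to(v-b)_+$. Since $P$ is $1$-Lipschitz, dominated convergence gives
\[
\mu_2:=L(v-b)_++f\one_{\{u>a_2\}}-\de_t(u-a_2)_+\ge0.
\]
The same argument for $(-u,-v,-f)$ gives
\[
\mu_1:=L(b-v)_+-f\one_{\{u<a_1\}}-\de_t(a_1-u)_+\ge0.
\]

Let $\bar u=u-(u-a_2)_++(a_1-u)_+$ be the truncation of $u$ to $[a_1,a_2]$, and let $\bar f=f\one_{\{a_1\le u\le a_2\}}$. The equation yields
\[
\de_t\bar u=\mu_2-\mu_1+\bar f.
\]
Let $S\in C^1(\R)$ with $0\le S'\le1$. Denoting mollification in $(x,t)$ by a subscript $\varrho$, we have $\de_tS(\bar u_\varrho)\le(\mu_2)_\varrho+S'(\bar u_\varrho)\bar f_\varrho$. Hence $\de_tS(\bar u)\le\mu_2+S'(\bar u)\bar f$. Letting $S'\to\one_{(k,\infty)}$ pointwise, with $S(k)=0$, we obtain
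\[
\de_t(\bar u-k)_+\le\mu_2+f\one_{\{k<u\le a_2\}}.
\]
Since $(u-k)_+=(\bar u-k)_++(u-a_2)_+$, the claim follows from the definition of $\mu_2$.
\end{proof}

We now localize this inequality and let the level move.

\begin{lem}\label{lem:move}
Let $B'\Subset B$ be a ball. Let $\xi\in C_c^\infty(B')$ and $\chi\in C_c^\infty(B)$ take values in $[0,1]$, with $\chi=1$ near $\overline{B'}$. Let $\ell\in W^{1,1}(I)$ and $0\le\psi\in C_c^\infty(\R)$. Set
\[
\Psi(z)=\int_\R(z-k)_+\psi(k)\,dk,\qquad F_k(x,t)=\int_{\R^n}(1-\chi(y))w_k(y,t)K(x,y;t)\,dy.
\]
Then, in the sense of distributions on $I$,
\[
\frac d{dt}\int\Psi(u-\ell)\,\xi\,dx\le\int_\R\psi(k-\ell)\Big(-\E_t(\chi w_k,\xi)+\int_{\{u>k\}}(f+F_k-\ell')\,\xi\,dx\Big)\,dk.
\]
\end{lem}

\begin{proof}
Fix $k$ and let $\tilde v=v-(1-\chi)w_k$, so that $(\tilde v-\phi(k))_+=\chi w_k$. By \eqref{eq:change}, $(u,\tilde v)$ is a solution in $B'\times I$ with source $f+F_k$. For $m(k,t)=\int(u-k)_+\xi\,dx$, Lemma~\ref{lem:kato} gives
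\[
\de_tm(k,t)\le-\E_t(\chi w_k,\xi)+\int_{\{u>k\}}(f+F_k)\,\xi\,dx.
\]
Here $m(k,\cdot)$ is bounded and the right-hand side is locally integrable in $t$, locally uniformly in $k$. We may therefore test with the absolutely continuous function $\vartheta(t)\psi(k-\ell(t))$, where $0\le\vartheta\in C_c^\infty(I)$, and integrate in $k$. The claim follows from the identities
\[
\int m(k,t)\psi(k-\ell)\,dk=\int\Psi(u-\ell)\,\xi\,dx,\qquad
\int m(k,t)\psi'(k-\ell)\,dk=\int\psi(k-\ell)\int_{\{u>k\}}\xi\,dx\,dk.\qedhere
\]
\end{proof}

\section{A De Giorgi Lemma}\label{sec:DG}

\begin{lem}\label{lem:DG}
There is $\eps_0=\eps_0(\data)\in(0,1)$ with the following property. Let $(u,v)$ be a solution in $B_2\times(0,1)$ with source $f$. Let $\ell\in W^{1,1}(0,1)$ satisfy
\[
\ell(0)=0,\qquad\ell\ge-1,\qquad\int_0^1|\ell'|\,dt\le2.
\]
Suppose that
\[
u\le0\ \text{ and }\ f\le\ell'(t)\quad\text{in }B_2\times(0,1),\qquad v\le\phi(-1)+\eps_0\quad\text{in }\R^n\times(0,1).
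\]
Then $u\le\ell(t)+\frac14$ almost everywhere in $B_1\times(0,1)$.
\end{lem}

\begin{proof}
For $i\ge0$ set
\[
r_i=1+2^{-i},\qquad\ell_i(t)=\ell(t)+\frac t8+\frac{1-2^{-i}}8,\qquad Y_i=\esup_{0<t<1}\big|\{u(\cdot,t)>\ell_i(t)\}\cap B_{r_i}\big|.
\]
Let $\Gamma=16^{1/\beta}$, and note that $\Gamma\ge2^{n+3}$. Since $\ell_i\le\ell+\frac14$, it suffices to prove
\begin{equation}\label{eq:ind}
Y_j\le|B_2|\,\Gamma^{-j}\quad\text{for all }j\ge0.
\end{equation}
This is clear for $j=0$. Assume it for all $j\le i$.

Let $B'$ be the ball of radius $r_{i+1}+2^{-i-3}$. Choose $\xi\in C_c^\infty(B')$ equal to $1$ on $B_{r_{i+1}}$, and $\chi\in C_c^\infty(B_{r_i})$ equal to $1$ on the ball of radius $r_{i+1}+2^{-i-2}$. Both take values in $[0,1]$ and have gradient at most $C2^i$. Put $d=\ell_{i+1}-\ell_i=2^{-i-4}$. Let $\psi\le C/d$ be a smooth probability density supported in $(d/2,3d/4)$.

We apply Lemma~\ref{lem:move} with $\ell_i$ in place of $\ell$. Only pairs $(k,t)$ with
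\begin{equation}\label{eq:levels}
\ell_i(t)+\tfrac d2<k<\ell_{i+1}(t)
\end{equation}
contribute. For these $-1\le k\le3$. In particular $w_k\le\eps_0$ in $\R^n\times(0,1)$ and $u\le k+1$ in $B_2\times(0,1)$.

\smallskip
\textbf{Step 1: The far-off term.} Let $(k,t)$ satisfy \eqref{eq:levels}. For each $j\le i$ we have $k\ge\ell_j(t)$, so that $|\{w_k(\cdot,t)>0\}\cap B_{r_j}|\le Y_j$. Let $x\in B'$ and $\chi(y)\neq1$. If $y\in B_{r_j}\setminus B_{r_{j+1}}$, then $j\le i$ and $|x-y|\ge2^{-j-3}$. If $y\notin B_2$, then $|x-y|\ge\frac38$. By the induction hypothesis,
\[
F_k(x,t)\le C\eps_0\Big(1+\sum_{j=0}^i2^{j(n+2s)}Y_j\Big)\le C\eps_0\le\frac18,
\]
provided that $\eps_0$ is small in terms of the \data. Hence $f+F_k-\ell_i'\le0$.

\smallskip
\textbf{Step 2: The measure of the next level set.} We have $\Psi=0$ on $(-\infty,d/2]$. Since $u\le0$ and $\ell_i(0)\ge0$, the function $\Psi(u-\ell_i)$ vanishes in $B_2$ for small $t$. Moreover, $\Psi(u-\ell_i)\ge d/4$ where $u>\ell_{i+1}$. Lemma~\ref{lem:move} and Step~1 therefore give
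\[
\frac d4\,Y_{i+1}\le\int_0^1\!\!\int_\R\psi(k-\ell_i(t))\,|\E_t(\chi w_k,\xi)|\,dk\,dt.
\]
Under \eqref{eq:levels}, $\chi w_k(\cdot,t)$ vanishes outside a set of measure at most $Y_i$. We use Lemma~\ref{lem:flux}, and then the Cauchy--Schwarz inequality for the probability measure $\psi(k-\ell_i(t))\,dk\,dt$. This yields
\begin{equation}\label{eq:step2}
Y_{i+1}\le C4^i\,Y_i^{\frac12+\beta}\Big(\int_0^1\!\!\int_\R\psi(k-\ell_i(t))\,[\chi w_k]^2\,dk\,dt\Big)^{\frac12}.
\end{equation}

\smallskip
\textbf{Step 3: The energy.} Since $\int_0^1|\ell_i'|\le3$, we can divide $(0,1)$ into at most $C2^i$ intervals on each of which $\ell_i$ oscillates by at most $d/2$. Fix $k$, and let $E_k$ be the set of times at which \eqref{eq:levels} holds. If one of the intervals meets $E_k$, then $k\ge\ell_i$ on the whole of it. So Lemma~\ref{lem:cacc} applies there with $Y=Y_i$ and $\eps=\eps_0$. Summing over these intervals and using $f_+\le|\ell'|$, we find
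\[
\int_{E_k}[\chi w_k]^2\,dt\le C\eps_04^iY_i.
\]
As $\psi\le C2^i$ and $k\in[-1,3]$, the double integral in \eqref{eq:step2} is at most $C\eps_08^iY_i$. Consequently,
\[
Y_{i+1}\le C\eps_0^{1/2}\,16^i\,Y_i^{1+\beta}\le C\eps_0^{1/2}\,\Gamma^{-i},
\]
where we used $\Gamma^\beta=16$. For $\eps_0=\eps_0(\data)$ small, this gives \eqref{eq:ind} for $j=i+1$.
\end{proof}

\section{Analysis near the ends of the range of $u$}\label{sec:ends}

We fix the following constants, which depend only on the \data:
\[
A=1+\frac{4\cdot6^{n+2s}}{\lambda|B_4\setminus B_3|},\qquad c_0=\frac1{8(1+2^{n+2s}\Lambda)},\qquad C_*=3\int_{|y|\ge4}\frac{dy}{|y|^{n+2s}},\qquad\eta=\min\Big\{\frac12,\frac{\eps_0}A,\frac{c_0}{2AC_*}\Big\}.
\]
For $J=[a_-,a_+]$, we call the pair $(J,\delta)$ \emph{admissible} if $0<\delta\le|J|$, $|\phi(J)|>0$, and
\begin{equation}\label{eq:adm}
\max\big\{\phi(a_+)-\phi(a_+-\delta),\ \phi(a_-+\delta)-\phi(a_-)\big\}\le\eta\,|\phi(J)|.
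\end{equation}
In this section all cylinders have vertex $(x_0,t_0)=(0,0)$.

\begin{prop}\label{prop:step}
Let $(J,\delta)$ be admissible, let $\rho>0$, and set $\tau=A\delta\rho^{2s}/|\phi(J)|$. Let $(u,v)$ be a solution in $B_{4\rho}\times(-\tau,0)$ such that $u$ takes values in $J$ and
\[
\int_{-\tau}^0\tl(t;4\rho,J)\,dt\le c_0\delta.
\]
Then one of the inequalities $u\le a_+-\delta/2$ and $u\ge a_-+\delta/2$ holds almost everywhere in $B_\rho\times(-\tau/2,0)$.
\end{prop}

\begin{proof}
By Remark~\ref{rem:scale}, we may assume that $\rho=\delta=\tau=1$ and that the time interval is $(0,1)$. Then $(\phi(a_+)-v)+(v-\phi(a_-))=|\phi(J)|=A$. Changing all signs if necessary, and then translating so that $a_+=0$, we may also assume
\[
\int_0^{1/2}\!\!\int_{B_4\setminus B_3}(\phi(0)-v)\,dy\,dt\ge\frac A4|B_4\setminus B_3|.
\]
Let $\tilde v=v$ in $B_3$ and $\tilde v=\phi(0)$ outside $B_3$. By \eqref{eq:adm},
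\[
\tilde v\le\phi(0)\le\phi(-1)+\eta A\le\phi(-1)+\eps_0\quad\text{in }\R^n\times(0,1).
\]
By \eqref{eq:change}, $(u,\tilde v)$ is a solution in $B_2\times(0,1)$ with source
\[
\tilde f=f+\int_{\R^n\setminus B_3}(v(y,t)-\phi(0))K(x,y;t)\,dy\le p(t)-g(t),
\]
where
\[
p(t)=(1+2^{n+2s}\Lambda)\,\tl(t;4,J),\qquad g(t)=\frac\lambda{6^{n+2s}}\int_{B_4\setminus B_3}(\phi(0)-v)\,dy\ge0.
\]
Here we used, for $x\in B_2$, that $|x-y|\le6$ if $y\in B_4$ and $|x-y|\ge|y|/2$ otherwise.

The choices of $c_0$ and $A$ give $\int_0^1p\le\frac18$ and $\int_0^{1/2}g\ge1$. Pick $t_1\le\frac12$ with $\int_0^{t_1}g=1$, and define
\[
\ell(t)=\int_0^t\big(p-g\one_{(0,t_1)}\big).
\]
Then $(u,\tilde v)$ and $\ell$ satisfy the hypotheses of Lemma~\ref{lem:DG}, and $\ell\le-\frac78$ on $(\frac12,1)$. Hence $u\le-\frac12$ in $B_1\times(\frac12,1)$.
\end{proof}

\begin{prop}\label{prop:iter}
Let $(u,v)$ be a solution in $B_R\times(-S,0)$ such that $u$ takes values in a compact interval $J_0$ with $\omega_0=|\phi(J_0)|>0$. Let $\delta_0\ge\delta_1\ge\dots>0$ and $0<\rho_0\le R/4$. Suppose that $\tau_0=A\delta_0\rho_0^{2s}/\omega_0\le S$ and
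\begin{equation}\label{eq:tail-iter}
\int_{-8^{-j}\tau_0}^0\tl(t;R,J_0)\,dt\le\frac{c_0}2\,\delta_j\quad\text{for all }j\ge0.
\end{equation}
Then there are compact intervals $J_0\supset J_1\supset\cdots$, with $|J_{j+1}|=|J_j|-\delta_j/2$ and $\omega_j=|\phi(J_j)|>0$, such that
\[
u\in J_j\quad\text{a.e.\ in }Q_j=B_{4\rho_j}\times(-\tau_j,0),\qquad\text{where}\quad\rho_j=4^{-j/s}\rho_0,\quad\tau_j=A\delta_j\rho_j^{2s}/\omega_j.
\]
The sequence ends at the first $j$ for which $(J_j,\delta_j)$ is not admissible, and is infinite if there is no such $j$.
\end{prop}

\begin{proof}
Suppose that $J_0,\dots,J_j$ have been constructed, each $J_i$ with $i\ge1$ by removing an end piece of length $\delta_{i-1}/2$ from $J_{i-1}$, and that $(J_i,\delta_i)$ is admissible for $i\le j$. By \eqref{eq:adm},
\[
\omega_{i-1}-\omega_i\le\eta\,\omega_{i-1}\le\tfrac12\omega_{i-1}\quad\text{for }1\le i\le j.
\]
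Since $\rho_i^{2s}=\rho_{i-1}^{2s}/16$, it follows that $\tau_i\le\tau_{i-1}/8$. For $t\in(-\tau_j,0)$ we have $v(\cdot,t)\in\phi(J_i)$ in $B_{4\rho_i}$ for every $i\le j$. Therefore
\[
\dist(v(y,t),\phi(J_j))\le\dist(v(y,t),\phi(J_0))+\sum_{i=1}^j(\omega_{i-1}-\omega_i)\one_{\{|y|\ge4\rho_i\}}.
\]
The first term on the right vanishes in $B_R$. Since $\omega_{i-1}\rho_i^{-2s}\le2\cdot8^{i-j}\omega_j\rho_j^{-2s}$, we obtain
\[
\tl(t;4\rho_j,J_j)\le\tl(t;R,J_0)+C_*\eta\,\omega_j\rho_j^{-2s}.
\]
By \eqref{eq:tail-iter}, the integral of the right-hand side over $(-\tau_j,0)$ is at most $c_0\delta_j/2+AC_*\eta\delta_j\le c_0\delta_j$. Proposition~\ref{prop:step} now provides $J_{j+1}$ with $u\in J_{j+1}$ in $B_{\rho_j}\times(-\tau_j/2,0)$. As above, $\omega_{j+1}\ge\omega_j/2$ and $\tau_{j+1}\le\tau_j/8$. Since also $4\rho_{j+1}\le\rho_j$, this cylinder contains $Q_{j+1}$.
\end{proof}

\section{Continuity and H\"older Regularity}\label{sec:hol}

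For a compact interval $J$ let
\[
\sigma_J(h)=\sup\{|\phi(a)-\phi(b)|:a,b\in J,\ |a-b|\le h\}.
\]
This function is nondecreasing and subadditive, so $\sigma_J(Nh)\le(1+N)\sigma_J(h)$ for all $N>0$. We write $Q_r(\theta)=B_r(x_0)\times(t_0-\theta r^{2s},t_0]$.

\begin{thm}\label{thm:est}
Let $u$ be a locally bounded, local weak solution of \eqref{eq:main}, and let $q\in(1,\infty)$. Let $J$ be a compact interval with $\omega=|\phi(J)|>0$, and set $M=|J|$ and $\theta=M/\omega$. Suppose that $u\in J$ almost everywhere in $Q_R(\theta)\Subset\Omega_T$, and that
\[
\cT=\frac{R^{2s}}\omega\Big(\frac1{\theta R^{2s}}\int_{t_0-\theta R^{2s}}^{t_0}\tl(t;R,J)^q\,dt\Big)^{1/q}<\infty.
\]
Then, with $C=C(\data,q)$, for all $0<r<R$,
\begin{equation}\label{eq:est-log}
\eosc_{Q_r(\theta)}\phi(u)\le C(1+\cT)\,\sigma_J\Big(\frac M{\log(R/r)}\Big).
\end{equation}
If $\phi$ is doubling on $J$ with constant $D$, then also
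\begin{equation}\label{eq:est-hol}
\eosc_{Q_r(\theta)}u\le C(1+\cT)\,M\Big(\frac rR\Big)^\alpha
\end{equation}
with $\alpha=\alpha(\data,q,D)>0$. For $\phi(u)=|u|^{m-1}u$, $m\ge1$, one can take $\alpha=c(\data,q)/m$.
\end{thm}

\subsection{Arbitrary nonlinearities}
We apply Proposition~\ref{prop:iter} with a constant sequence $\delta_j=\delta$. Then \eqref{eq:tail-iter} only has to be checked for $j=0$. Each step removes length $\delta/2$, so the sequence ends at some $j\le N:=2|J_0|/\delta$. At that index, either $|J_j|<\delta$ or \eqref{eq:adm} fails. In both cases $\omega_j\le\sigma_{J_0}(\delta)/\eta$. Since $\tau_j\ge16^{-j}\tau_0$, we conclude that
\begin{equation}\label{eq:count}
\eosc\phi(u)\le\frac{\sigma_{J_0}(\delta)}\eta\quad\text{on }B_{4^{-N/s}\rho_0}\times(-16^{-N}\tau_0,0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Let $(x_0,t_0)$ range over a compact subset of $\Omega_T$. Choose $R,S>0$ so that all the cylinders $B_R(x_0)\times(t_0-S,t_0]$ lie in one compact subset of $\Omega_T$. Let $J_0$ be a compact interval containing the values of $u$ there. We may assume $|\phi(J_0)|>0$. The functions $\tl(\cdot\,;R,J_0)$ for the different vertices are bounded by a single integrable function of $t$. Given $\delta>0$, absolute continuity of the integral gives a radius $\rho_0$, independent of the vertex, for which the hypotheses of Proposition~\ref{prop:iter} hold.

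Since $\sigma_{J_0}(\delta)\to0$ as $\delta\to0$, estimate \eqref{eq:count} shows that $\eosc_{Q_r(1)}\phi(u)\to0$ as $r\to0$, locally uniformly in the vertex. Thus $\phi(u)$ has a continuous representative. If $\phi$ is strictly increasing, then $\phi^{-1}$ is continuous on $\phi(J_0)$, and the same follows for $u$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:est-log}]
By Remark~\ref{rem:scale} we may assume $(x_0,t_0)=(0,0)$ and $R=M=\omega=\theta=1$; this does not change $\cT$. Let $q'=q/(q-1)$. H\"older's inequality gives
\begin{equation}\label{eq:tail-q}
\int_{-\tau}^0\tl(t;1,J)\,dt\le\cT\tau^{1/q'}\quad\text{for }0<\tau\le1.
\end{equation}
For $\delta\in(0,1]$ define
\begin{equation}\label{eq:start}
\tau_0=\Big(\frac{c_0\delta}{2(1+\cT)}\Big)^{q'},\qquad\rho_0^{2s}=\frac{\tau_0}{A\delta}.
\end{equation}
Then $\tau_0\le\delta/16$, so $\rho_0\le\frac14$. Also $\rho_0^{2s}\ge\tau_0/A$, and \eqref{eq:tail-iter} holds with $\delta_j=\delta$. By \eqref{eq:count},
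\[
\eosc_{Q_r(1)}\phi(u)\le\frac{\sigma_J(\delta)}\eta\qquad\text{whenever}\quad r^{2s}\le\frac{16^{-2/\delta}\tau_0}A.
\]
The last condition holds if $\log(1/r)\ge C_1(1+\cT)/\delta$, for a suitable $C_1=C_1(\data,q)$. Given $r\in(0,1)$, we take $\delta=C_1(1+\cT)/\log(1/r)$. If this number exceeds $1$, the oscillation bound still holds, because $\sigma_J(\delta)=1$. Subadditivity of $\sigma_J$ now gives \eqref{eq:est-log}.
\end{proof}

\subsection{Doubling nonlinearities}

\begin{proof}[Proof of \eqref{eq:est-hol}]
We first find $\kappa\in(0,1/q']$ such that
\begin{equation}\label{eq:kappa}
(I,\kappa|I|)\text{ is admissible for every compact interval }I\subset J\text{ with }|\phi(I)|>0.
\end{equation}
By \eqref{eq:doubling}, each half of an interval $I$ carries at most the fraction $D/(1+D)$ of $|\phi(I)|$. So we can take $\kappa=2^{-l}/q'$, where $l$ is an integer with $(D/(1+D))^l\le\eta$. If $\phi(u)=|u|^{m-1}u$ with $m\ge1$, put $\mu=\max_I|z|$. Then $\phi'\le m\mu^{m-1}$ on $I$ and $|\phi(I)|\ge\frac12\mu^{m-1}|I|$, so we can take $\kappa=\eta/(2mq')$.

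Property \eqref{eq:kappa} is invariant under scaling, so we normalize as in the previous proof. Let $\delta_j=\kappa(1-\kappa/2)^j$, and define $\tau_0,\rho_0$ by \eqref{eq:start} with $\delta=\kappa$. Since $8^{-1/q'}\le8^{-\kappa}\le1-\kappa/2$, condition \eqref{eq:tail-iter} follows from \eqref{eq:tail-q}. In Proposition~\ref{prop:iter}, with $J_0=J$, we then have $|J_j|=(1-\kappa/2)^j$ and $\delta_j=\kappa|J_j|$. By \eqref{eq:kappa}, the sequence never ends.

We have $\tau_j\ge32^{-j}\tau_0$. Thus $Q_j$ contains $Q_{r_j}(1)$ up to a null set, where $r_j^{2s}=32^{-j}\tau_0/A$. With $\alpha=s\kappa/4$, and since $\log32<4$,
\[
\eosc_{Q_{r_j}(1)}u\le e^{-\kappa j/2}\le32^{-\kappa j/8}=(r_j/r_0)^\alpha.
\]
Hence $\eosc_{Q_r(1)}u\le2(r/r_0)^\alpha$ for all $r\in(0,1)$. Finally, $q'\kappa\le1$ and $\kappa^{-\kappa}\le2$ imply
\[
r_0^{-\alpha}=A^{\kappa/8}\Big(\frac{2(1+\cT)}{c_0\kappa}\Big)^{q'\kappa/8}\le C(\data,q)\,(1+\cT).
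\]
This completes the proof of Theorem~\ref{thm:est}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hol}]
For vertices in a compact subset of $\Omega_T$ we can use the same $J$ and $R$ in Theorem~\ref{thm:est}, and $\cT$ stays bounded. (If $|\phi(J)|=0$, there is nothing to prove.) Two points at distance $d$ lie in the cylinder $Q_r(\theta)$ with vertex at the later point and $r=(1+\theta^{-1/(2s)})d$. So (a) follows from \eqref{eq:est-log} and the subadditivity of $\sigma_J$, while (b) and (c) follow from \eqref{eq:est-hol}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Lio}]
Let $J$ contain all values of $u$; we may assume $|\phi(J)|>0$. Then $\cT=0$ for every cylinder. Letting $R\to\infty$ in \eqref{eq:est-log} shows that $\phi(u)$ is constant on every $Q_r(\theta)$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsection{The logarithmic rate}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
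Here constants depend on $n,s,\gamma$. We choose a self-similar profile for $\phi(u)$ and read off the nonlinearity from the equation. Let $p=2s\gamma/(1-\gamma)$, so that $0<p<n-2s$ and $\gamma=p/(p+2s)$. Set
\[
Z(y)=\min\{1,|y|^{-p}\},\qquad g(|y|)=(-\Delta)^sZ(y)\quad\text{for }|y|\neq1.
\]
The function $Z$ is bounded and Lipschitz, with $|D^2Z|\le C(1+|y|)^{-2}$ off the unit sphere. We split the singular integral at distance $\frac12\big||y|-1\big|$ from $y$. We use Taylor's formula inside and $|Z(y)-Z(y')|\le C\min\{1,|y-y'|^s\}$ outside. This gives
\[
|g(\varrho)|\le C|\varrho-1|^{-s}\quad(\varrho\le2),\qquad|g(\varrho)|\le C\varrho^{-2s}\quad(\varrho\ge2).
\]
The truncated integrals obey the same bounds, so $(-\Delta)^sZ=g$ also holds in distributions.

For $\varrho<1$ we have $g(\varrho)>0$, because $Z$ attains its maximum there. For $|y|>1$, the function $|\cdot|^{-p}$ touches $Z$ from above at $y$. We use the classical formula $(-\Delta)^s|y|^{-p}=c|y|^{-p-2s}$, in which $c>0$ for $0<p<n-2s$. It gives $g(\varrho)\ge c\varrho^{-p-2s}$ for $\varrho>1$. Hence
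\[
W(\varrho)=2s\int_\varrho^\infty g(\varsigma)\,\frac{d\varsigma}\varsigma
\]
is a decreasing homeomorphism of $(0,\infty)$. The upper bounds for $g$ give
\begin{equation}\label{eq:W}
W(\varrho_1)-W(\varrho_2)\le C\big(1+\log(\varrho_2/\varrho_1)\big)\quad\text{for }0<\varrho_1\le\varrho_2\le1.
\end{equation}

Define $\Phi(W(\varrho))=\min\{1,\varrho^{-p}\}$, and $\Phi=0$ on $(-\infty,0]$. Then $\Phi$ is nondecreasing and equals $1$ on $[W(1),\infty)$. For $1\le\varrho_1<\varrho_2$,
\[
W(\varrho_1)-W(\varrho_2)\ge c\big(\varrho_1^{-p/\gamma}-\varrho_2^{-p/\gamma}\big)\ge c\big(\varrho_1^{-p}-\varrho_2^{-p}\big)^{1/\gamma},
\]
so $\Phi\in C^{0,\gamma}(\R)$. For $t<0$ put $y=x|t|^{-1/(2s)}$ and $U(x,t)=W(|y|)$. Then $\Phi(U)=Z(y)$, and
\[
\de_tU=-|t|^{-1}g(|y|)=-(-\Delta)^s\Phi(U).
\]

The function $U$ is unbounded near $x=0$, but only within the flat part of $\Phi$. For $t\le-1$ let
\[
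U_*(x,t)=U(x,t)-\big(W(|x|)-W(1)\big)_+.
\]
The subtracted term does not depend on $t$ and vanishes for $|x|\ge1$. For $|x|<1$ we have $U\ge U_*\ge W(1)$. Thus $\Phi(U_*)=\Phi(U)$, and $U_*$ solves the same equation. By \eqref{eq:W}, $0\le U_*\le C_2(1+\log|t|)$.

Given a small $r>0$, let $R=2/r$, $M=4C_2\log R$ and $S=M^{1-\gamma}R^{2s}$. Define
\[
u(x,t)=M^{-1}U_*(Rx,St-1),\qquad\phi(z)=M^{-\gamma}\Phi(Mz).
\]
Then $\de_tu+(-\Delta)^s\phi(u)=0$ in $\R^n\times(-1,0]$, and $[\phi]_{C^{0,\gamma}}=[\Phi]_{C^{0,\gamma}}$. Since $1+S\le R^3$ for small $r$, we have $0\le u\le1$. Finally, $\phi(u(x,0))=M^{-\gamma}Z(Rx)$ has oscillation $(1-2^{-p})M^{-\gamma}\ge c|\log r|^{-\gamma}$ on $B_r$.
\end{proof}

\begin{rem}\label{rem:unbdd}
For $-1<t<0$ we have $0\le U\le W(|x|)$, and $W(|x|)$ is locally integrable to every finite power. Moreover, $\int|Z(y)-Z(y')|^2|y-y'|^{-n-2s}dy'\le C|y|^{-2s}$, and this bound is invariant under dilations. So $\Phi(U(\cdot,t))$ is bounded in $W^{s,2}_{\rm loc}(\R^n)$, uniformly in $t$. However, $\Phi(U)$ has no limit at $(0,0)$. Hence Theorem~\ref{thm:cont} fails if local boundedness is replaced by local integrability to every finite power.
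\end{rem}

\subsection{The H\"older estimate}
We use the following consequence of \cite[Theorem~1.1]{PQR1}. Let $\phi$ be continuous and nondecreasing with $\phi(0)=0$, and let $u_0\in L^1(\R^n)$ satisfy $0\le u_0\le h$. Then $\de_tu+(-\Delta)^s\phi(u)=0$ has a weak solution $u\in C([0,\infty);L^1(\R^n))$ with $u(0)=u_0$, $0\le u\le h$ and $[\phi(u)]\in L^2_{\rm loc}(0,\infty)$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Fix $r\in(0,1)$ with $Cr^\alpha\le\frac14$. Let $\zeta=\zeta_1-\zeta_2$, where $\zeta_1$ and $\zeta_2$ are smooth probability densities supported in $B_{r/2}$ and $B_r\setminus\overline{B_{r/2}}$, respectively.

Let $I,I'\subset J_0$ be adjacent compact intervals of length $h$, and let $J=I\cup I'$. We may assume $|\phi(J)|>0$ and, after translations, $I=[0,h]$ and $\phi(0)=0$. Let $u$ be the solution with $u_0=h\one_{B_{r/2}}$. It takes values in $I\subset J$. We apply \eqref{eq:est-hol} with $R=1$, $\theta=2h/|\phi(J)|$ and vertex $(0,2\theta)$. Here $\cT=0$, so $\eosc_{Q_r(\theta)}u\le h/2$. For $t<2\theta$ close to $2\theta$, testing the equation with $\zeta$ therefore gives
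\[
\frac h2\ge\int u(x,t)\zeta\,dx=h-\int_0^t\!\!\int\phi(u)(-\Delta)^s\zeta\,dx\,dt'\ge h-2\theta\,|\phi(I)|\,\|(-\Delta)^s\zeta\|_{L^1}.
\]
Thus $|\phi(I')|\le|\phi(J)|\le8\|(-\Delta)^s\zeta\|_{L^1}|\phi(I)|$, which is \eqref{eq:doubling}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(c)]
Let $v$ be the bounded $s$-harmonic function in $B_1$ with exterior values $\one_{\{|y|>2\}}$. It is smooth and nonconstant in $B_1$, so $\nabla v(x_0)\neq0$ at some $x_0\in B_1$. Then $u=\phi^{-1}(v-v(x_0))$ is a stationary solution in $B_1$. Near $x_0$, in the direction of $\nabla v(x_0)$, it satisfies $|u(x)|\ge c|x-x_0|^{1/m}$, while $u(x_0)=0$.
\end{proof}

\subsection{The Laplacian}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(d)]
Let $Z(\varrho)=(1+\varrho^4)^{-(n-2)/4}$. As a radial function on $\R^n$, it satisfies
\[
\Delta Z=-(n^2-4)\,\varrho^2(1+\varrho^4)^{-(n+6)/4}.
\]
Set
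\[
W(\varrho)=2(n^2-4)\int_\varrho^\infty\varsigma\,(1+\varsigma^4)^{-(n+6)/4}\,d\varsigma,
\]
so that $\varrho W'=2\Delta Z$. Both $W$ and $Z$ are bounded and continuous on $[0,\infty)$, and they decrease strictly to $0$. Hence $\phi(W(\varrho))=Z(\varrho)$ and $\phi(0)=0$ define an increasing homeomorphism from $[0,W(0)]$ onto $[0,1]$. We extend it to $\R$ with slope one.

Let $u(x,t)=W(|x|/\sqrt{-t})$ for $t<0$ and $u=0$ for $t\ge0$. For $t<0$,
\[
\de_tu=\frac{\varrho W'(\varrho)}{2|t|}=\Delta\phi(u),\qquad\varrho=\frac{|x|}{\sqrt{-t}}.
\]
As $t\uparrow0$, we have $u(\cdot,t)\to0$ in $L^2_{\rm loc}(\R^n)$, and $\int|\nabla\phi(u)|^2dx=c|t|^{(n-2)/2}$ stays bounded. So $u$ is a bounded weak solution in $\R^{n+1}$ with locally finite energy. In every neighbourhood of the origin, the essential oscillations of $u$ and $\phi(u)$ are $W(0)$ and $1$.
\end{proof}

The two constructions differ at one point. The quantity $\Delta Z$ can vanish at the maximum of a nonconstant profile, and then $W$ can be bounded. The quantity $(-\Delta)^sZ$ is strictly positive there, which forces the logarithmic growth of $W$.

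\end{document}
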